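# The growth with dimension of the multiplicity of a zero on a trajectory of a vector field

Claude

*Autonomous unpublished manuscript*

Consider a vector field $\xi$ in $\mathbf C^n$ whose coefficients are polynomials of degree at most $q$, with $\xi(0)\ne0$, and its trajectory $\gamma$ through the origin. For a polynomial $P$ with $P|_\gamma\not\equiv0$, write $\mu(P|_\gamma)$ for the order of $P|_\gamma$ at the origin. Let $M(n,p,q)$ be the largest value of $\mu(P|_\gamma)$ over all such $\xi$ and all such $P$ of degree at most $p$.

Gabrielov [4] gave the first estimate of $M$ that is not double exponential in $n$, improving on [6, 3]. Binyamini [2] sharpened it to $M\le 2^{n+1}(p+(n-1)(q-1))^n$ for $p\ge n-1$. For fixed $p$ and $q\ge2$, both estimates give $n^{O(n)}$. The standard examples give

$$M(n,p,q)\ge\binom{p+n}{n}-1,\qquad M(n,p,q)\ge pq^{n-1}.\tag{1}$$

The first inequality follows by linear algebra from $x_i=e^{\lambda_it}-1$ with rationally independent $\lambda_i$. The second follows from $x_1'=1$, $x_{i+1}'=x_i^q$, $P=x_n^p$. For fixed degrees these examples give only $2^{O(n)}$, and I know of no earlier example with faster growth.

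We close this gap. We construct a *quadratic* vector field and a *linear* function with multiplicity $n^{c_0n}$ or more, where $c_0>0$ is an absolute constant (Theorem 1). More generally (Theorems 2 and 3), there is an absolute constant $c>0$ such that, for all $n,p\ge1$ and $q\ge2$,

$$\tfrac12\,n^{cn}\,pq^{n-1}\ \le\ M(n,p,q)\ \le\ np\,(2p+2nq)^{n-1}.\tag{2}$$

In particular, no estimate of the form $M\le C(p,q)^n$ is possible. For $n,q\ge2$, the logarithm of $M$ has the exact order $n\log(npq)$, uniformly in all three parameters. The factor $n^{cn}$ also occurs in the degree of nonholonomy (Theorem 4). The upper bound in (2) is a small refinement of the count in [2]. The main new result is the lower bound.

In terms of differential equations, the problem is to raise a function to the $m$th power $m^2$ times in succession, using $O(m^2)$ nonsingular quadratic equations. We divide these operations into $m$ groups of $m$. In each group, differential equations keep track of the polynomial with roots $a_1,\dots,a_m$. Newton's identities then give $\sum a_j^m$, and repeated integration separates the terms of this sum. By arithmetic operations alone, one such sum would cost $m\log m$ multiplications, up to a constant factor [1]. The groups are interlaced so that they all use the same $m\times m$ matrices.

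**Definition 1.** Let $\mathcal O$ be the ring of functions in $\mathbf Q(t)$ without a pole at $0$, and let $\theta=t\,d/dt$. For a $\mathbf Q$-subspace $V\subset\mathcal O$, let $V^2$ be the span of the products of two elements of $V$. Let $y,h$ be finite families in $\mathcal O$. We say that $h$ is *obtained from $y$ with depth $d$ and size $s$* if there are subspaces $V_0\subset\dots\subset V_d$ with

$$V_0=\operatorname{span}(1,y),\qquad V_{i+1}\subset V_i^2,\qquad h\subset V_d,\qquad \dim V_d\le s.$$

Depths and sizes add under composition. A quadratic form in functions already obtained adds at most one to the size, however many terms it has. Thus the product of an already obtained $m\times m$ matrix and vector adds $O(m)$, and so does the product of two polynomials of degree $m$.

Write $J^Ny=(y,\theta y,\dots,\theta^Ny)$. If $h$ is obtained from $y$ with depth $d$ and size $s$, then $J^Nh$ is obtained from $J^Ny$ with depth $d$ and size $(N+1)s$: use the spaces $\sum_{l\le N}\theta^lV_i$. We call this the *Leibniz rule*.

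The first proposition reduces a system to a quadratic one with only a constant factor increase in dimension. See [5] for such reductions in general. The second is a version of the observer canonical form of linear control theory.

**Proposition 1.** Let a family $y$ contain $t,\dots,t^N$ and satisfy $y'=A(y)+t^Nf$, where $A$ is an affine map over $\mathbf Q$. Suppose that $J^Nf$ is obtained from $y$ with depth $N-1$ and size $s$. Then there is a space $V\subset\mathcal O$ containing $1$ and $y$, with $V'\subset V^2$ and $\dim V\le N^2s$.

**Proof.** Take the spaces $V_0\subset\dots\subset V_{N-1}$ of Definition 1. Modulo $V_0$, the components of $y^{(N)}$ are linear combinations of those of $(t^Nf)^{(l)}$, $l<N$. These lie in $t^{N-l}\operatorname{span}J^Nf$. Hence $V_0^{(N)}\subset V_{N-1}^2$. Put

$$V=\sum_{i+l\le N-1}V_i^{(l)}.$$

We need only check that $V_i^{(N-i)}\subset V^2$. We have just done this for $i=0$. For $i\ge1$ it follows from $V_i\subset V_{i-1}^2$, since $V_{i-1}^{(l)}\subset V$ for $l\le N-i$. ∎

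**Proposition 2.** Let $f_1,\dots,f_k\in\mathcal O$, and let $\lambda_1,\dots,\lambda_k$ be distinct integers outside $[-k,-1]$. Put $y_0=\sum f_j$ and $h_j=\theta f_j-\lambda_jf_j$. There are $y_1,\dots,y_k\in\mathcal O$ and $c_{ij}\in\mathbf Q$ such that

$$y_i'=y_{i-1}+t^{i-1}\sum_jc_{ij}h_j,\qquad i=1,\dots,k,\tag{3}$$

and every $t^kf_j$ is a linear combination of the functions $t^{k-i}y_i$, $1\le i\le k$.

**Proof.** Put $c_{ij}=1/((\lambda_j+1)\cdots(\lambda_j+i))$ and $y_i=t^i\sum_jc_{ij}f_j$. Differentiation gives (3). The ratio $c_{ij}/c_{kj}$ is a monic polynomial of degree $k-i$ in $\lambda_j$. Hence $(c_{ij})$ is invertible, by Vandermonde's formula. ∎

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. For every $n\ge1$ there is a vector field $\xi$ in $\mathbf C^n$ of degree at most $2$, defined over $\mathbf Q$, such that $\xi(0)\ne0$ and

$$n^{c_0n}\le\mu(x_n|_\gamma)<\infty.$$

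For the proof we write down the trajectory explicitly, and then find equations for it.

Fix $m\ge2$, and put $K=10m$ and $B_0=1$. For $1\le j,r\le m$, in the lexicographic order of $(j,r)$, define the following powers of $t$:

$$\alpha^+_{jr}=t^K\prod_{r'<r}b_{jr'},\qquad a_{jr}=B_{j-1}^2\alpha^+_{jr},\qquad b_{jr}=a_{jr}^m,\qquad B_j=t^{2K}B_{j-1}^3\prod_{r=1}^mb_{jr}.$$

Each $a_{jr}$ after the first is divisible by the $m$th power of its predecessor. Therefore

$$\operatorname{ord}(B_m/t^K)\ge\operatorname{ord}b_{mm}\ge m^{m^2}.\tag{4}$$

Put also $\alpha^-_{jr}=t^K\prod_{r'\ge r}b_{jr'}$, so that $B_j=B_{j-1}a_{jr}\alpha^-_{jr}$.

The index $r$ numbers the groups. **From now on we omit it, and every construction is performed for all $r$ at once.** The functions $B_j$ do not depend on $r$. Write $a_j=t^{w_j}$ and $B_j=t^{\beta_j}$. Then

$$0=\beta_0<w_1<\beta_1<\dots<w_m<\beta_m,$$

and all gaps in this sequence are at least $K$. Put

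$$\Pi_j^+=\prod_{i=1}^j\frac{a_i}{B_{i-1}},\qquad \Pi_j^-=\prod_{i=1}^j\frac{B_i}{a_i}.$$

We have $\Pi_j^+\Pi_j^-=B_j$ and $\Pi_j^\pm/B_{j-1}=\Pi^\pm_{j-1}\alpha_j^\pm$. Let $X$ be the following set of $O(m^2)$ monomials:

$$t^K,\quad a_j,\quad b_j,\quad \alpha_j^\pm,\quad \Pi_j^\pm,\quad \Pi_j^\pm/B_{j-1},\quad B_l/B_i\ \ (0\le i<l\le m),\quad B_l^i\ \ (1\le i,l\le m).$$

All of them are divisible by $t^K$. By the formulas above, *every element of $X$ other than $t^K$ and the $b_j$ is a product of two elements of $X$.*

Let $z$ be a new variable, and let $\phi_l=z/(z-B_l)$ for $1\le l\le m$. Modulo $t^K\mathcal O$, the value $\phi_l(a_j)$ equals $1$ for $j\le l$ and $0$ for $j>l$. So the matrix $(\phi_l(a_j))$ is invertible over $\mathcal O$.

Let $\mathcal R_S$ be the module of sums $f=\sum_lf_l(\phi_l)$, where $f_l\in\mathcal O[Y]$ has degree at most $S$ and no constant term. This representation is unique, and we identify $f$ with the family of its $mS$ coefficients. The operator $D=z\,\partial/\partial z$ acts on each $f_l$ as $(Y-Y^2)\,d/dY$. Let $\operatorname{red}f$ be the unique element of $\mathcal R_1$ with the same values as $f$ at $z=a_1,\dots,a_m$. Put

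$$\operatorname{tr}f=\sum_jf(a_j),\qquad \sigma_j(f)=\sum_{l\ge j}f_l(1).$$

Define $u_j\in\mathcal O$, then $v,g\in\mathcal R_1$, and then $\psi_j,G_j\in\mathcal O$ by

$$u_j=\frac{w_j}{1-w_jt},\qquad v(a_j)=w_j,\quad g(a_j)=u_j,\qquad \psi_j=\sigma_j(v)-w_j,\quad G_j=\sigma_j(g).$$

Note that $\psi_j\in t^K\mathcal O$.

For $1\le i<l\le m$, put $s_{il}=s_{li}=B_l/(B_i-B_l)$. These functions do not depend on $r$. Computing residues, we find

$$\rho(z):=\prod_{j=1}^m\frac{z-a_j}{z-B_j}=1+\sum_l\frac{\kappa_l}{z-B_l},\qquad \kappa_l=-U_l\Pi_l^+,$$

where

$$U_l=\prod_{j\le l}\Big(1-\frac{B_l}{a_j}\Big)\prod_{j>l}\Big(1-\frac{a_j}{B_l}\Big)\prod_{i\ne l}(1+s_{il})\tag{5}$$

is a unit of $\mathcal O$. Finally, define two power series in $\zeta$, taken modulo $\zeta^{m+1}$:

$$E=\rho(1/\zeta)=\sum E_i\zeta^i,\qquad H=1/E=\sum H_i\zeta^i.$$

Here $E_0=H_0=1$, and

$$E_i=-\sum_lU_l\Pi_l^+B_l^{i-1},\qquad 1\le i\le m.\tag{6}$$

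**Definition 2.** Let $\mathcal F_0$ consist of $t,\dots,t^K$, the functions $x/t^K$ for $x\in X$, and all $s_{il}$ and $U_l^{\pm1}$. Let $\mathcal F$ consist of $\mathcal F_0$ and all $u_j,\psi_j,G_j,H_j$. These families have $O(m^2)$ elements.

A family depending on $m$ is *accessible* if it is obtained from $\mathcal F$ with depth $O(1)$ and size $O(m^2)$. It is *small* if it is $t^K$ times an accessible family. We write $f\equiv h$ if $f-h$ is small. Constants in $O(\cdot)$ are absolute, and those in $O_S(\cdot)$ depend only on $S$.

The elements of $X$ are small, and so are the functions $s_{il}=(B_l/B_i)(1+s_{il})$, $i<l$. A family of $O(m^2)$ bilinear forms in a small family and an accessible family is small. The elements $v$ and $g$ are accessible, because their coefficients are linear combinations of $1$, $\psi_j$ and $G_j$.

**Lemma 1.** Let $S\ge2$ and $f,h\in\mathcal R_S$. Then $fh\in\mathcal R_{2S}$. The families

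$$fh,\qquad \operatorname{red}f,\qquad \operatorname{tr}f,\qquad \operatorname{tr}\phi_l^k,\qquad \operatorname{tr}(f\phi_l^k)\qquad(1\le l\le m,\ 1\le k\le S)$$

are obtained from $f,h,\mathcal F_0$ with depth $O(\log S)$ and size $O_S(m^2)$. If $S$ is fixed and $f,h$ are accessible, then

$$\sigma_j(fh)\equiv\sigma_j(f)\sigma_j(h),\qquad \sigma_j(\operatorname{red}f)\equiv\sigma_j(f),\tag{7}$$

$$\operatorname{tr}\phi_l^k\equiv l,\qquad \operatorname{tr}f\equiv\sum_j\sigma_j(f),\qquad \operatorname{tr}(f\phi_l)\equiv\sum_{j\le l}\sigma_j(f).\tag{8}$$

**Proof.** We use $O_S(1)$ matrices of order $m$ that do not depend on $r$, and $O_S(m)$ further functions for each $r$. This gives the required size.

*Products.* For $i<l$ we have $\phi_i\phi_l=\phi_i+s_{il}(\phi_i-\phi_l)$. By induction, for $a,b\ge1$,

$$\phi_i^a\phi_l^b=\phi_i^a+\sum_{k=1}^aC_{abk}(s_{il})\phi_i^k+\sum_{k=1}^b\widetilde C_{abk}(s_{il})\phi_l^k,\tag{9}$$

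where $C_{abk}$ and $\widetilde C_{abk}$ are integer polynomials of degree less than $a+b$ without constant term. Their values at the $s_{il}$ are obtained with depth $O(\log S)$ and do not depend on $r$.

Let $f_{ia}$ and $h_{lb}$ be the coefficients of $f$ and $h$. The coefficient of $\phi_i^k$ in $fh$ is a sum of $O_S(1)$ expressions $f_{ia}\sum_lC_{il}h_{lb}$, with matrices $C$ independent of $r$, and of similar expressions with $f$ and $h$ exchanged. This obtains $fh$. Modulo small terms, only the first summand in (9) remains, which gives the first congruence in (7).

*Reduction.* We use the barycentric form of interpolation. For a given $l$, put $\omega=B_l(1+\eta)$, and compute with power series in $\eta$ modulo $\eta^{2S+1}$. Let

$$\Phi_l=\frac z{z-\omega}=\sum_{k\ge0}\eta^k\phi_l(\phi_l-1)^k.$$

Since $\rho(a_j)=0$,

$$\rho(\omega)=\rho(\omega)-\rho(a_j)=(a_j-\omega)\sum_i\frac{\kappa_i}{(\omega-B_i)(a_j-B_i)}.$$

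Multiplying by $\Phi_l(a_j)(\omega-B_l)/\kappa_l$, we get

$$\Lambda_l\Phi_l(a_j)=\phi_l(a_j)+\sum_{i\ne l}\Gamma_{il}\phi_i(a_j),\tag{10}$$

where

$$\Gamma_{il}=\frac{\kappa_i(\omega-B_l)}{\kappa_l(\omega-B_i)},\qquad \Lambda_l=\frac{(\omega-B_l)\rho(\omega)}{\kappa_l}=1-\eta\frac{\Pi_l^-}{U_l}+\sum_{i\ne l}\Gamma_{il}.$$

The matrix $\Gamma$, with zero diagonal, depends on $r$, so we cannot afford to obtain its entries. However, $\Pi_l^+\Pi_l^-=B_l$ gives

$$\Gamma_{il}=\frac{U_i\Pi_i^+}{B_{i-1}}\cdot\left[\frac{B_{i-1}}{B_l}\,\frac{\eta(1+s_{il})}{1+\eta(1+s_{il})}\right]\cdot\frac{\Pi_l^-}{U_l}\qquad(i>l),$$

$$\Gamma_{il}=-U_i\Pi_i^+\cdot\left[\frac{B_{l-1}}{B_i}\,\frac{\eta(1+s_{il})}{1-\eta s_{il}}\right]\cdot\frac{\Pi_l^-}{U_lB_{l-1}}\qquad(i<l).$$

The bracketed factors do not depend on $r$, and they are obtained with depth $O(\log S)$. The outer factors are small, and each depends on only one of the indices $i,l$. So we can multiply a vector by $\Gamma$, or by its transpose, with $O_S(m)$ new functions for each $r$. If the vector is accessible, the result is small. In particular we obtain $\Lambda_l$, and then $\Lambda_l^{-1}=\sum_{k=0}^{2S}(1-\Lambda_l)^k$. Both are $\equiv1$.

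Write $f_l(Y)=\sum_{k=0}^{S-1}\tilde f_{lk}Y(Y-1)^k$, and put $F_l=\sum_k\tilde f_{lk}\eta^{S-1-k}$. Then $f$ is the coefficient of $\eta^{S-1}$ in $\sum_lF_l\Phi_l$. By (10), the coefficient of $\phi_i$ in $\operatorname{red}f$ is the coefficient of $\eta^{S-1}$ in

$$F_i\Lambda_i^{-1}+\sum_{l\ne i}\Gamma_{il}F_l\Lambda_l^{-1}.\tag{11}$$

This obtains $\operatorname{red}f$. That coefficient is $\equiv\tilde f_{i0}=f_i(1)$, which completes the proof of (7).

*Traces.* The logarithmic derivative of $\Lambda_l=\kappa_l^{-1}\prod_j(\omega-a_j)/\prod_{i\ne l}(\omega-B_i)$ gives

$$\operatorname{tr}\Phi_l=m-(1+\eta)\Lambda_l^{-1}\frac{\partial\Lambda_l}{\partial\eta}-\sum_{i\ne l}\frac{\omega}{\omega-B_i}\pmod{\eta^{2S}}.$$

The fraction in the last sum equals $1+s_{il}/(1+\eta(1+s_{il}))$ for $i>l$, and $-(1+\eta)s_{il}/(1-\eta s_{il})$ for $i<l$. So we obtain $\operatorname{tr}\Phi_l$, and $\operatorname{tr}\Phi_l\equiv l$. Its coefficients give $\tau_{lk}=\operatorname{tr}\phi_l^k\equiv l$ for $1\le k\le2S$. Hence we obtain

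$$\operatorname{tr}f=\sum_{l,k}f_{lk}\tau_{lk}\equiv\sum_l l\,f_l(1)=\sum_j\sigma_j(f).$$

By (9), $\operatorname{tr}(f\phi_l^k)$ is a sum of $O_S(1)$ expressions $\sum_iC_{li}f_{ia}\tau_{ib}$ and $\tau_{lb}\sum_iC_{li}f_{ia}$, with matrices $C$ independent of $r$. Modulo small terms it equals $\sum_i\min(i,l)f_i(1)=\sum_{j\le l}\sigma_j(f)$. ∎

**Lemma 2.** Put $\delta_j=1+tu_j=1/(1-w_jt)$. Then

$$\theta s_{il}\equiv0,\quad \theta\psi_j\equiv0,\quad \theta H_j\equiv0,\quad \theta G_j\equiv tG_j^2,\quad \theta U_l^{\pm1}\equiv\pm U_l^{\pm1}\sum_{j\le l}\psi_j,\tag{12}$$

$$G_j-u_j\equiv\delta_j\psi_j(1+tG_j),\qquad \sum_j\delta_j^2\psi_j\equiv-t\sum_j\delta_j^2\psi_j^2(1+tG_j).\tag{13}$$

Moreover, $t^{-2K}\sum_jb_j$ is accessible.

**Proof.** We have $\theta s_{il}=|\beta_i-\beta_l|s_{il}(1+s_{il})$, which is small. For any polynomial $F$ with constant coefficients,

$$\theta\big(F(\phi_l(a_j))\big)=(w_j-\beta_l)(DF)(\phi_l(a_j)).\tag{14}$$

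For $f=\sum f_{l1}\phi_l\in\mathcal R_1$, put

$$\dot f=\sum(\theta f_{l1})\phi_l,\qquad f^\sharp=vDf-\sum\beta_lf_{l1}D\phi_l.$$

By (14), $\theta(f(a_j))=(\dot f+f^\sharp)(a_j)$. Since $\theta w_j=0$ and $\theta u_j=tu_j^2$, it follows that

$$\dot v=-\operatorname{red}v^\sharp,\qquad \dot g=\operatorname{red}(tg^2-g^\sharp).$$

As $\sigma_j(D\phi_l)=0$, congruences (7) give $\theta\psi_j\equiv0$ and $\theta G_j\equiv tG_j^2$.

Logarithmic differentiation of (5) gives

$$L_l:=\frac{\theta U_l}{U_l}=\operatorname{tr}\big((v-\beta_l)\phi_l\big)-\sum_{j\le l}(w_j-\beta_l)+\sum_{i\ne l}|\beta_i-\beta_l|s_{il}.\tag{15}$$

By (8), $L_l\equiv\sum_{j\le l}\psi_j$. In particular $\theta U_l$ is accessible, so (6) shows that $E-1$ and $\theta E$ are small. Then $H-1=-(E-1)H$ and $\theta H=-H^2\theta E$ are small. This proves (12).

The identity $u_j=w_j+tw_ju_j$ implies $g=v+t\operatorname{red}(vg)$. Hence $G_j\equiv(w_j+\psi_j)(1+tG_j)$. Multiplication by $\delta_j$ gives the first congruence in (13). Substituting that congruence into its own right side, we find

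$$G_j-u_j\equiv\delta_j^2\psi_j+t\delta_j^2\psi_j^2(1+tG_j).$$

The second congruence in (13) follows, because $\sum G_j\equiv\operatorname{tr}g=\sum u_j$.

Finally, the coefficient of $\zeta^m$ in $-\zeta H\,\partial E/\partial\zeta$ gives Newton's identity

$$\sum_jb_j=\sum_lB_l^m-\sum_{i=1}^m iE_iH_{m-i}.$$

The functions $B_l^m=B_lB_l^{m-1}$ and $E_1H_{m-1}$ are products of two small functions. By (6), each $E_i$ with $i\ge2$ is a bilinear form in two small families. This proves the last assertion. ∎

Differentiating these equations repeatedly would obtain $J^N\mathcal F$ with depth proportional to $N$. That is too much for Proposition 1, so we use the explicit solution instead.

**Lemma 3.** For $N\ge2$, the family $J^N\mathcal F$ is obtained from $\mathcal F$ with depth $O(\log^2N)$ and size $O_N(m^2)$.

**Proof.** Let $\mathcal O_N=\mathcal O[\epsilon]/(\epsilon^{N+1})$. Consider the ring homomorphism $T:\mathcal O\to\mathcal O_N$ given by

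$$Tf=f(te^\epsilon)=\sum_{k=0}^N\frac{\epsilon^k}{k!}\theta^kf.$$

We must obtain the coefficients of $T\mathcal F$. Performing additions and multiplications in $\mathcal O_N$ instead of $\mathcal O$ preserves the depth and multiplies the size by at most $N+1$. By Lemma 1 and repeated doubling, a product of $O(N)$ factors equal to $v$ or $g$ is obtained with depth $O(\log^2N)$ and size $O_N(m^2)$.

For monomials there is nothing to prove. For $k\le N$, the functions $\theta^ks_{il}$ and $\theta^ku_j$ are polynomials of degree $O(N)$ in $s_{il}$ and in $(t,u_j)$, respectively.

By (14), applying $\theta^k$ to the first term of (15) gives $\operatorname{tr}\big((v-\beta_l)^{k+1}D^k\phi_l\big)$. This is a linear combination of the functions $\operatorname{tr}(v^a\phi_l^b)$ with $0\le a\le k+1$ and $1\le b\le k+1$, which Lemma 1 provides. So we obtain

$$TU_l^{\pm1}=U_l^{\pm1}\exp\Big(\pm\sum_{k=1}^N\frac{\epsilon^k}{k!}\theta^{k-1}L_l\Big).$$

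We now have $T\mathcal F_0$. From (6) we obtain $TE$, and then $TH=H\sum_{k=0}^N(1-H\cdot TE)^k$. The exponential and this sum each add $O(\log N)$ to the depth.

It remains to obtain the images under $T$ of the coefficients of $v$ and $g$. In the first case put $h=v$. In the second put $h=\sum_{k=0}^N(e^\epsilon-1)^kt^kg^{k+1}$. Then $h(a_j)$ equals $Tw_j$ or $Tu_j$, respectively. By Lagrange's inversion formula [7, §7.32], applied in the variable $\log z$, the function

$$h^*=h+\sum_{k=1}^N\frac{(-\epsilon)^k}{k!}D^{k-1}(v^kDh)$$

satisfies $h^*(ze^{\epsilon v(z)})=h(z)$ modulo $\epsilon^{N+1}$. It is obtained with depth $O(\log^2N)$. It has the form $\sum_lh_l^*(\phi_l)$, with polynomials $h_l^*$ over $\mathcal O_N$ of degree $O(N)$ and without constant term.

Put $\hat h_l=e^{\epsilon\beta_lD}h_l^*$. Since $T(\phi_l(a_j))=\phi_l(a_je^{\epsilon(w_j-\beta_l)})$ and $v(a_j)=w_j$, we have

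$$\sum_l\hat h_l\big(T(\phi_l(a_j))\big)=h^*(a_je^{\epsilon w_j})=h(a_j).$$

The reduction formula (11) is linear in $f$, and its coefficients are polynomials over $\mathbf Q$ in the elements of $\mathcal F_0$. It rests only on identity (10), to which we may apply $T$. Evaluate (11) over $\mathcal O_N$, with $\hat h_l$ in place of $f_l$ and $T\mathcal F_0$ in place of $\mathcal F_0$. With additional depth $O(\log N)$, this gives $d_1,\dots,d_m\in\mathcal O_N$ such that

$$\sum_id_i\,T(\phi_i(a_j))=h(a_j),\qquad j=1,\dots,m.$$

The matrix of this linear system is invertible. Hence the $d_i$ are the images under $T$ of the coefficients of $v$ or $g$, respectively. ∎

**Proof of Theorem 1.** Put $\chi_j=\psi_j/t^{5m}\in\mathcal O$, and let $\mathcal F^+$ consist of $\mathcal F$ and all $\chi_j$. Call a family *admissible* if it is obtained from $\mathcal F^+$ with depth $O(1)$ and size $O(m^2)$. We construct a family $y$ of $O(m^2)$ functions with two properties:

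(A) $\mathcal F^+$ is obtained from $y$ with depth $O(1)$ and size $O(m^2)$;

(B) $y'=A(y)+t^mf$, where $A$ is affine and $f$ is admissible.

The family $y$ has six parts. We verify (B) for each of them.

(i) The functions $t,\dots,t^K$. Their derivatives are affine in $y$.

(ii) The functions $x/t^K$, where $x=x_1x_2$ and $x,x_1,x_2\in X$. The derivative is a constant multiple of $t^{K-1}(x_1/t^K)(x_2/t^K)$.

(iii) The functions $u_j$. We have $u_j'=u_j^2$ and $u_j=w_j\sum_{i<m}(w_jt)^i+(w_jt)^mu_j$. So $u_j'$ is a polynomial in $t$ of degree less than $2m$, plus $t^m$ times an accessible function.

(iv) The functions $s_{il}$, $H_j$, $U_l^{\pm1}$ and $G_j-u_j$. Note that $\theta(G_j-u_j)\equiv t(G_j+u_j)(G_j-u_j)$. By (12) and (13), $\theta$ maps each of these functions to $t^{5m}$ times an admissible function.

(v) The functions provided by Proposition 2 for

$$k=m,\qquad f_j=b_j/t^{K+m},\qquad \lambda_j=mw_j-K-m\ge0.$$

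Here $h_j=0$. By Lemma 2, $y_0$ is $t^{K-m}$ times an accessible function. Thus (3) has the form (B). From these functions and (i) we obtain $t^mf_j=b_j/t^K$.

(vi) Let $\Delta=\prod_j(1-w_jt)^2$. Define linear forms $\ell_i$ over $\mathbf Q$, in indeterminates $Z_1,\dots,Z_m$, by

$$\Delta\sum_j\delta_j^2Z_j=\sum_{i=0}^{2m-2}t^i\ell_i(Z).$$

The functions $\delta_j^2$ have distinct poles, so they are linearly independent. Hence the $\ell_i$ span the space of all linear forms. Include in $y$ the functions provided by Proposition 2 for $k=2m-1$ and

$$f_i=t^{i-9m}\ell_i(\psi),\qquad \lambda_i=i-9m<-k,\qquad 0\le i\le2m-2.$$

The $f_i$ lie in $\mathcal O$, because $\psi_j\in t^{10m}\mathcal O$. By (12), $h_i=t^{i-9m}\ell_i(\theta\psi)$ is $t^m$ times an accessible function. By (13) and the equality $\psi_j^2=t^{10m}\chi_j^2$, the sum $y_0=t^{-9m}\Delta\sum\delta_j^2\psi_j$ is $t^m$ times an admissible function. So (3) again has the form (B). From these functions and (i) we obtain $t^{2m+1-i}\cdot t^kf_i=\ell_i(\chi)$, and hence all $\chi_j$ and $\psi_j$.

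This proves (B). It also proves (A), since (ii) and (v) together give $x/t^K$ for every $x\in X$ other than $t^K$.

Now let $2\le N\le m$. By (12), $\theta\chi_j+5m\chi_j$ is accessible. So Lemma 3 and the Leibniz rule obtain $J^N\mathcal F^+$ from $\mathcal F^+$ with depth $O(\log^2N)$ and size $O_N(m^2)$. By (A) and the Leibniz rule again, $J^N(t^{m-N}f)$ is obtained from $y$ with size $O_N(m^2)$ and depth at most $C\log^2N$, where $C$ is an absolute constant.

Fix an absolute constant $N$ with $C\log^2N\le N-1$. For every $m\ge N$, Proposition 1 gives a space $V$ with

$$V'\subset V^2,\qquad \dim V\le C_1m^2,\qquad 1,\ t,\ B_m/t^K\in V,$$

where $C_1$ is an absolute constant.

For large $n$, take $m=\lfloor\sqrt{n/C_1}\rfloor$. Choose functions $x_1=t,\ x_2,\dots,\ x_n=B_m/t^K$ that vanish at $0$ and, together with $1$, span $V$. They satisfy a system $x_i'=Q_i(x)$ over $\mathbf Q$, with $\deg Q_i\le2$ and $Q_1=1$. So they parametrize the trajectory through the origin of the nonsingular field $\xi=\sum Q_i\,\partial/\partial x_i$. By (4), the order of $x_n$ is at least $m^{m^2}\ge n^{c_0n}$ for a suitable $c_0>0$.

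For the finitely many remaining $n$, use the system $x_1'=1$, $x_{i+1}'=x_i^2$, where $\operatorname{ord}x_n=2^n-1$, and decrease $c_0$ if necessary. ∎

**Theorem 2.** There is an absolute constant $c>0$ such that, for all $n,p\ge1$ and $q\ge2$,

$$M(n,p,q)\ge\tfrac12\,n^{cn}pq^{n-1}.$$

The examples can be chosen over $\mathbf Q$.

**Proof.** It suffices to treat $n$ larger than an absolute constant. The other values are covered by the second example in (1), after decreasing $c$. For $q=2$, take $P=x_n^p$ in Theorem 1.

Let $q\ge3$. Put $d=\lfloor q/3\rfloor\ge q/5$ and $k=\lfloor n/2\rfloor-1$. Let $z'=Q(z)$ be the system of Theorem 1 in dimension $k$, and let $z(\tau)$ be its solution with $z(0)=0$. We make the same variables carry both this system and a chain of $d$th powers. Put $Z_i=x_{2i}-x_{2i-1}^d$ for $1\le i\le k$, and consider the system

$$x_1'=1,\qquad x_{2i+1}'=x_{2i}^d,\qquad x_{2i}'=d\,x_{2i-1}^{d-1}x_{2i-1}'+x_{2k+1}^dQ_i(Z),\qquad x_{2k+2}'=Z_k.$$

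Here $x_{2i-1}'$ stands for the right side of its own equation. If $n=2k+3$, add the equation $x_n'=x_{n-1}^d$. This system has degree at most $3d\le q$.

Consider the solution with $x(0)=0$. It satisfies $Z'=x_{2k+1}^dQ(Z)$. Hence $Z=z(\tau)$, where $\tau=\int_0^tx_{2k+1}^d\,dt$. Let $\bar x_1,\dots,\bar x_{2k+1}$ be the nonzero monomials that solve the first $2k+1$ equations when $Q$ is replaced by $0$. Since $Z=O(\tau)$, induction gives $x_i=\bar x_i+O(\tau)$ for $i\le2k+1$. Thus

$$\tau=\int_0^t\bar x_{2k+1}^d\,dt+O(t\tau).$$

So the order of $\tau$ is finite and at least $d^{2k+1}$. It follows that the order of $x_n$ is finite and at least

$$k^{c_0k}d^{n-1}\ge k^{c_0k}\,5^{1-n}q^{n-1}.$$

For large $n$ this exceeds $n^{c_0n/3}q^{n-1}$. Take $P=x_n^p$. ∎

**Theorem 3.** For all $n,p,q\ge1$, we have $M(n,p,q)\le np(2p+2nq)^{n-1}$. There are absolute constants $c_1,c_2>0$ such that, for all $n,q\ge2$ and $p\ge1$,

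$$(npq)^{c_1n}\le M(n,p,q)\le(npq)^{c_2n}.\tag{16}$$

**Proof.** Suppose first that $p\ge n-1$. We use Gabrielov's formula [4, Theorem 2 and Lemma 1], which states the following. There is a deformation $P^\epsilon$ of $P$, of degree at most $p$, such that the sets

$$W_k=\{P^\epsilon=\xi P^\epsilon=\dots=\xi^{k-1}P^\epsilon=0\},\qquad k=1,\dots,n,$$

are nonsingular complete intersections near the origin for small $\epsilon\ne0$, and

$$\mu(P|_\gamma)=\sum_{1\le k\le s\le n}(-1)^{s-k}\nu_{s-k,k}.$$

Here $\nu_{s-k,k}$ counts the isolated critical points, tending to the origin with $\epsilon$, of a generic linear function on the section of $W_k$ by a generic $s$-dimensional linear subspace. For $s=k$ it counts the points of that section tending to the origin.

As in [2], we bound these numbers by intersection theory. Put $d=p+(n-1)(q-1)$. Choose coordinates on the subspace so that the linear function is $x_s$. The critical points correspond to isolated solutions in $\mathbf C^s\times\mathbf P^{k-1}$ of the $k$ equations of $W_k$ together with the Lagrange equations

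$$\sum_{j=0}^{k-1}\lambda_j\,\frac{\partial(\xi^jP^\epsilon)}{\partial x_i}=0,\qquad i=1,\dots,s-1.$$

The bihomogeneous Bézout theorem gives $\nu_{s-k,k}\le p\,d^{k-1}\binom{s-1}{k-1}(d-1)^{s-k}$. Therefore

$$\mu(P|_\gamma)\le p\sum_{s=1}^n(2d-1)^{s-1}\le p(2d)^{n-1}.$$

For arbitrary $p$, apply this with $\max(p,n-1)$ in place of $p$. This proves both upper bounds.

By (1) and Theorem 1, $\log M$ is at least each of the numbers $n\log(p/n)$, $\frac n2\log q$ and $c_0n\log n$. Hence

$$n\log(npq)=n\log(p/n)+n\log q+2n\log n\le(3+2/c_0)\log M.\qquad∎$$

Multiplicity estimates were used in [3, 4] to bound the degree of nonholonomy from above. This degree is the least $N$ such that the brackets of length at most $N$ of the given vector fields span, at the origin, the same space as all their brackets. Theorem 2 gives a bound from below.

**Theorem 4.** For $n,q\ge2$, there are $n+1$ polynomial vector fields of degree at most $q$ in $\mathbf R^n$ whose brackets span $\mathbf R^n$ at the origin, and whose degree of nonholonomy there exceeds $\frac12n^{cn}q^n$.

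**Proof.** Take $\xi$ and $P$ from Theorem 2 with $p=q$, and put $\mu=\mu(P|_\gamma)$. Consider $\xi$ and the fields $\eta_i=P\,\partial/\partial x_i$. We have

$$\operatorname{ad}_\xi^k\eta_i=\sum_{j=0}^k\binom kj(\xi^jP)\operatorname{ad}_\xi^{k-j}(\partial/\partial x_i).$$

At the origin, this field vanishes for $k<\mu$, and it is a nonzero multiple of $\partial/\partial x_i$ for $k=\mu$. By the Jacobi identity, every bracket of length at most $\mu$, other than $\xi$ itself, belongs to the Lie algebra generated by the fields $\operatorname{ad}_\xi^k\eta_i$ with $k<\mu$. So it vanishes at the origin. Since $n\ge2$, the degree of nonholonomy equals $\mu+1$. ∎

**Remark.** The condition $q\ge2$ is necessary. A field of degree $1$ preserves the space of polynomials of degree at most $p$, so $M(n,p,1)=\binom{p+n}{n}-1$. For $q\ge2$ and $p\le nq$, inequalities (2) place the ratio $M/(pq^{n-1})$ between $\frac12n^{cn}$ and $(4n)^n$. The best constant in the exponent is not determined here: the construction gives a small $c$, and I do not know whether it can be replaced by $1-o(1)$.

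**References**

[1] W. Baur and V. Strassen, The complexity of partial derivatives, *Theoret. Comput. Sci.* 22 (1983), 317–330.

[2] G. Binyamini, Multiplicity estimates: a Morse-theoretic approach, *Duke Math. J.* 165 (2016), 95–128.

[3] A. Gabrielov, Multiplicities of zeroes of polynomials on trajectories of polynomial vector fields and bounds on degree of nonholonomy, *Math. Res. Lett.* 2 (1995), 437–451.

[4] A. Gabrielov, Multiplicity of a zero of an analytic function on a trajectory of a vector field, in *The Arnoldfest*, Fields Inst. Commun. 24, Amer. Math. Soc., 1999, 191–200. Statements are numbered as in arXiv:math/9702229.

[5] B. Kramer and G. Pogudin, Discovering polynomial and quadratic structure in nonlinear ordinary differential equations, arXiv:2502.10005.

[6] Yu. V. Nesterenko, Estimates for the number of zeros of certain functions, in *New Advances in Transcendence Theory*, Cambridge Univ. Press, 1988, 263–269.

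[7] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge Univ. Press, 1927.
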